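# Three abelian steps suffice for F-inverse covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every $E$-unitary inverse monoid $M$ has an $F$-inverse cover via the group variety $\mathbf A_p\mathbf A_q\mathbf A_r$, for any primes $p,q,r$. The cover can be taken finite when $M$ is finite. Derived length three is optimal, and for distinct primes no proper subvariety suffices. If the greatest group image of $M$ has order $n$, there is also a cover via a $p$-group of nilpotency class at most $n-1$, and this bound is sharp.

## 1. Introduction

Let $\sigma$ denote the least group congruence of an inverse monoid. An inverse monoid is *$F$-inverse* if each $\sigma$-class has a greatest element. An *$F$-inverse cover* of $M$ is an $F$-inverse monoid $S$ with a surjective idempotent-separating homomorphism $S\to M$. Following [SS], the cover is *via* the kernel of $S/\sigma\to M/\sigma$, and *via* any group variety containing that kernel.

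We write $\mathbf A_p$ for the variety of elementary abelian $p$-groups and $\mathbf N_c$ for the variety of nilpotent groups of class at most $c$. The product $\mathbf{UV}$ consists of the groups having a normal subgroup in $\mathbf U$ with quotient in $\mathbf V$. The verbal subgroup of a group $P$ for $\mathbf U$ is $\mathbf U(P)$. The Margolis–Meakin expansion of an $A$-generated group $G$ is $M(G,A)$; it is recalled in §2.

### Previous results

Henckell and Rhodes [HR] asked whether every finite inverse monoid has a finite $F$-inverse cover. Auinger and Szendrei [AS] reduced this to finding a suitable locally finite variety for each finite graph. Szakács [Sz] determined the graphs for which abelian varieties suffice.

The main theorem of Szakács and Szendrei [SS, Theorem 3.19] is a criterion, in terms of descending chains of graphs, for a finite-above $E$-unitary monoid $M$ to have a cover via $\mathbf U$. They deduce that every nontrivial variety works when $|M/\sigma|\le2$, and they give an obstruction for abelian varieties.

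The strongest existence theorem known to me is due to Auinger, Bitterlich and Otto [ABO], building on [Bi] and on work of Otto. It answers the Henckell–Rhodes question affirmatively. Their finite group is constructed from the given graph, and the theorem does not place it in a variety prescribed in advance.

### New results

We show that one fixed locally finite variety works for all $E$-unitary monoids, finite-above or not.

**Theorem A.** *Let $p,q,r$ be primes, not necessarily distinct. Every $E$-unitary inverse monoid $M$ has an $F$-inverse cover via $\mathbf A_p\mathbf A_q\mathbf A_r$, and hence via every product of three nontrivial varieties. If $M$ is finite, the cover can be taken finite.*

For example, a kernel of exponent dividing $8$ and derived length at most $3$ always suffices. For the varieties in Theorem A, the equivalent conditions of [SS, Theorem 3.19] therefore always hold.

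**Theorem B.** *Let $M$ be $E$-unitary with $|M/\sigma|=n<\infty$. Let $p$ be a prime and $p^k\ge n$. Then $M$ has an $F$-inverse cover via a nilpotent group of class at most $n-1$ and exponent dividing $p^k$. If $M$ is generated by $a$ elements, this group can be taken of order at most $p^{(na)^n}$.*

The case $n=2$ recovers [SS, Proposition 4.1]. The next two theorems show that Theorems A and B are sharp.

**Theorem C.** *Let $G$ be any group and let $\mathbf U=\mathbf N_{c_1}\cdots\mathbf N_{c_k}$, where $k\ge1$ and all $c_i\ge1$. Every $E$-unitary inverse monoid with greatest group image $G$ has an $F$-inverse cover via $\mathbf U$ if and only if*
$$k\ge3\qquad\text{or}\qquad |G|\le (c_1+1)\cdots(c_k+1).$$
*Otherwise the finite-above monoid $M(G,G\setminus\{1\})$ has no such cover.*

Thus the worst-case nilpotency class for $|G|=n$ is exactly $n-1$. The worst-case derived length is $1$ for $|G|=2$, is $2$ for $|G|=3,4$, and is $3$ for all larger groups, finite or infinite.

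**Theorem D.** *For each variety $\mathbf U$ generated by a finite group, some finite $E$-unitary inverse monoid has no $F$-inverse cover via $\mathbf U$. Consequently, for distinct primes $p,q,r$, Theorem A fails for every proper subvariety of $\mathbf A_p\mathbf A_q\mathbf A_r$.*

Finally, for finite groups, the obstruction of [Sz] extends from abelian kernels to a linear bound on the nilpotency class.

**Theorem E.** *Let $G$ have order $n$, and let $A\subseteq G\setminus\{1\}$ be a generating set with at least two elements. If $M(G,A)$ has an $F$-inverse cover via $\mathbf N_c$, then $c>n/3$.*

Covers compose, and every finite inverse monoid has a finite $E$-unitary cover [La]. Hence each of Theorems A and B gives a short solution of the Henckell–Rhodes problem, independent of the construction in [ABO]. They also give the following.

**Corollary.** *If an inverse monoid has a finite $E$-unitary cover whose greatest group image is a $p$-group (respectively, solvable, or of odd order), then it has a finite $F$-inverse cover with the same property.*

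The covers of [ABO] have an additional feature: they are generated as inverse monoids by lifts of the given generators. This is not part of the definition in [HR, SS], and it is not claimed here.

## 2. Supports and covers

This section restates the reduction of [AS] in the form we need.

Graphs are directed, may be infinite, and may have loops and multiple edges. Paths may traverse edges in either direction, and connectedness is undirected. Inside a union of subgraphs, an edge stands for itself together with its ends.

An *arrow* $x:u\to v$ of a graph $\Gamma$ is a path modulo cancellation of $ee^{-1}$ and $e^{-1}e$. The subgraph spanned by its reduced path is $\langle x\rangle$; the empty arrow $1_u$ spans $\{u\}$. The arrows $u\to u$ form the fundamental group $\Pi_u$.

**Definition.** A *support* on $\Gamma$ assigns to each arrow $x$ a connected subgraph $\mu(x)$ containing both ends of $x$, so that
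$$\mu(x)\subseteq\langle x\rangle,\qquad \mu(x^{-1})=\mu(x),\qquad \mu(xy)\subseteq\mu(x)\cup\mu(y).$$
An element $z\in\Pi_u$ is *null* if $\mu(z)=\{u\}$. We call $\mu$ a *$\mathbf U$-support* if all elements of all the groups $\mathbf U(\Pi_u)$ are null.

The null elements of $\Pi_u$ form a subgroup. Multiplying an arrow by a null element does not change its support.

Let $G$ be generated by the image of a map $A\to G$, not necessarily injective. Let $F$ be the free group on $A$, write $w\mapsto\bar w$ for the map $F\to G$, and let $R$ be its kernel. The Cayley graph $\Gamma$ has edges $(g,a):g\to g\bar a$. Let $x_w$ be the arrow from $1$ with label $w\in F$. Then $x_{ww'}=x_w\,(\bar w x_{w'})$, and $w\mapsto x_w$ identifies $R$ with $\Pi_1$.

The monoid $M(G,A)$ consists of the pairs $(X,g)$, where $X$ is a finite connected subgraph of $\Gamma$ containing $1$ and $g$. Its product is
$$(X,g)(Y,h)=(X\cup gY,gh).$$
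We have $(X,g)\le(Y,h)$ exactly when $g=h$ and $X\supseteq Y$. By Margolis and Meakin [MM], $M(G,A)$ is an $A$-generated $E$-unitary inverse monoid with greatest group image $G$. Moreover, it maps onto every such monoid by a homomorphism respecting the generators.

**Proposition 2.1.**

1. *Let $M$ be an $A$-generated $E$-unitary inverse monoid and $G=M/\sigma$. Let $\mu$ be a $G$-equivariant support on $\Gamma$. Suppose $L\le R$ is normal in $F$ and $x_w$ is null for every $w\in L$. Then $M$ has an $F$-inverse cover via $R/L$, contained in $M\times F/L$.*
2. *Suppose $\bar a\ne1$ for all $a\in A$. If $M(G,A)$ has an $F$-inverse cover via $\mathbf U$, then $\Gamma$ has a $\mathbf U$-support.*

*Proof.* (1) Let $\theta:M(G,A)\to M$ be the canonical homomorphism. Put $H=F/L$ and
$$\psi(wL)=\theta(\mu(x_w),\bar w).$$
This is well defined, since $x_{lw}=x_lx_w$ for $l\in L$. Equivariance and the support axioms give
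$$\psi(1)=1,\qquad \psi(h^{-1})=\psi(h)^{-1},\qquad \psi(h)\psi(h')\le\psi(hh').\tag{1}$$
If a word has value $m$ in $M$ and $w$ in $F$, then $m\le\psi(wL)$, because $\mu(x_w)\subseteq\langle x_w\rangle$.

Hence $S=\{(m,h):m\le\psi(h)\}$ is an inverse submonoid of $M\times H$ that projects onto $M$. Its idempotents have second coordinate $1$, so this projection separates them. The fibre over $h\in H$ has greatest element $(\psi(h),h)$. These fibres are therefore the $\sigma$-classes, and $S$ is $F$-inverse. The induced map $H\to G$ has kernel $R/L$.

(2) Let $S$ be such a cover and put $H=S/\sigma$. Let $\psi(h)\in M(G,A)$ be the image of the greatest element of the class $h$. Then (1) holds.

The generator $a$ of $M(G,A)$ is maximal, since its graph is a single edge with distinct ends. It therefore equals $\psi(h_a)$, where $h_a$ is the class of any of its preimages. Define $\eta:F\to H$ by $a\mapsto h_a$. Write $\psi(\eta(w))=(X_w,\bar w)$, and set $\mu(gx_w)=gX_w$.

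By (1), the last two support axioms hold and $\mu(1_g)=\{g\}$. The first axiom follows because $\mu(e)=e$ for every edge. Finally, $\eta(R)$ lies in $\ker(H\to G)\in\mathbf U$. So $\eta$ kills $\mathbf U(R)$, and $\mu$ is a $\mathbf U$-support. ∎

## 3. Proof of Theorem A

Fix any graph $\Gamma$. For a variety $\mathbf V$ and arrows $x,y:u\to v$, write $x\equiv_{\mathbf V}y$ if $xy^{-1}\in\mathbf V(\Pi_u)$. This equivalence respects products and inverses.

A *$\mathbf V$-connector* is a function $\nu$ on arrows, constant on $\equiv_{\mathbf V}$-classes, such that $\nu(x)$ is a connected subgraph of $\langle x\rangle$ containing both ends of $x$. No condition on products is imposed. We describe an operation that improves a connector at the cost of one abelian factor. It uses the classical description of Fox derivatives as chains in a covering graph.

We need the following fact about a finite $1$-chain over a field.

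> (∗) If the boundary of the chain is $v-u$, then $u$ and $v$ are joined by a path, possibly empty, whose edges all have nonzero coefficient.

Indeed, the boundary coefficients sum to zero on each component of the graph formed by those edges.

Fix $\mathbf V$ and a prime $p$. For a vertex $u$, let $\Gamma^u$ be the following covering graph. Its vertices are the $\equiv_{\mathbf V}$-classes $[g]$ of arrows starting at $u$. It has an edge $([g],e):[g]\to[ge]$ whenever the edge $e$ starts where $g$ ends.

For an arrow $x$ starting at $u$, let $D(x)$ be the $1$-chain over $\mathbb F_p$ of the lift of $x$ that starts at $[1_u]$. With $x\cdot([g],e)=([xg],e)$, we have
$$D(xy)=D(x)+x\cdot D(y),\qquad D(x^{-1})=-x^{-1}\cdot D(x).\tag{2}$$
Elements of $\mathbf V(\Pi_u)$ act trivially on chains. So $D$ restricts to a homomorphism from $\mathbf V(\Pi_u)$ to an elementary abelian $p$-group, and it vanishes on $\mathbf A_p(\mathbf V(\Pi_u))$. By (2), $D(x)$ depends only on the $\equiv_{\mathbf A_p\mathbf V}$-class of $x$.

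Given a $\mathbf V$-connector $\nu$ and an arrow $x:u\to v$, define
$$\nu^+(x)=\{u\}\cup\bigcup_{([g],e)\text{ occurs in }D(x)}\bigl(\nu(g)\cup e\bigr),$$
where "occurs" means "has nonzero coefficient".

**Lemma 3.1.**

1. *$\nu^+$ is an $\mathbf A_p\mathbf V$-connector.*
2. *$\nu^+(xy)\subseteq\nu^+(x)\cup\langle y\rangle$ for all composable $x,y$.*
3. *If $\nu(xy)\subseteq\langle x\rangle\cup\nu(y)$ for all composable $x,y$, then $\nu^+$ is an $\mathbf A_p\mathbf V$-support.*

*Proof.* The boundary of $D(x)$ is $[x]-[1_u]$. Apply (∗) in $\Gamma^u$ and project the resulting path to $\Gamma$. This gives an arrow $x_0$ with
$$x_0\equiv_{\mathbf V}x,\qquad \langle x_0\rangle\subseteq\nu^+(x).\tag{3}$$

For part 1, each graph $\nu(g)\cup e$ in the definition is connected and contains $u$. So $\nu^+(x)$ is connected, and it contains $v$ by (3). If $([g],e)$ occurs in $D(x)$, then $e$ lies in $\langle x\rangle$, and $g$ can be chosen as an initial segment of the reduced path $x$. Hence $\nu^+(x)\subseteq\langle x\rangle$. Constancy on classes follows from the same property of $D$.

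For part 2, by (2), a term of $D(xy)$ either occurs in $D(x)$ or has the form $([xg],e)$ with $([g],e)$ occurring in $D(y)$. In the second case $e$ lies in $\langle y\rangle$, and we may take $g$ to be an initial segment of $y$. Then
$$\nu(xg)=\nu(x_0g)\subseteq\langle x_0\rangle\cup\langle g\rangle\subseteq\nu^+(x)\cup\langle y\rangle.$$

For part 3, the hypothesis improves this estimate to
$$\nu(xg)\cup e=\nu(x_0g)\cup e\subseteq\langle x_0\rangle\cup\nu(g)\cup e\subseteq\nu^+(x)\cup\nu^+(y).$$
Thus $\nu^+(xy)\subseteq\nu^+(x)\cup\nu^+(y)$.

Similarly, each term of $D(x^{-1})$ is $([x^{-1}g],e)$ with $([g],e)$ occurring in $D(x)$, and
$$\nu(x^{-1}g)\cup e=\nu(x_0^{-1}g)\cup e\subseteq\langle x_0\rangle\cup\nu(g)\cup e\subseteq\nu^+(x).$$
So $\nu^+(x^{-1})\subseteq\nu^+(x)$, and equality follows by symmetry. By part 1, elements of $\mathbf A_p(\mathbf V(\Pi_u))$ have the same value as $1_u$, so they are null. ∎

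**Proposition 3.2.** *Every graph has an $\mathbf A_p\mathbf A_q\mathbf A_r$-support that is equivariant under all its automorphisms.*

*Proof.* For $x:u\to v$, take the subgraph formed by $u$ and the edges whose signed number of traversals by $x$ is nonzero modulo $r$. Let $\nu_1(x)$ be the component of $u$ in this subgraph. By (∗), $\nu_1$ is an $\mathbf A_r$-connector.

Apply the operation with the prime $q$, and reverse direction:
$$\nu_2(x)=\nu_1^+(x^{-1}).$$
This is an $\mathbf A_q\mathbf A_r$-connector. Part 2 of Lemma 3.1 gives
$$\nu_2(xy)=\nu_1^+(y^{-1}x^{-1})\subseteq\nu_2(y)\cup\langle x\rangle.$$
Part 3, with the prime $p$, now shows that $\nu_2^+$ is the required support. The definitions involve no choices, so it is equivariant. ∎

*Proof of Theorem A.* Choose a generating set $A$ of $M$. Apply Proposition 2.1(1) with this support and $L=\mathbf A_p(\mathbf A_q(\mathbf A_r(R)))$. If $M$ is finite, take $A$ finite. Then $F/L$ is finite, because finite-index subgroups of finitely generated groups are finitely generated. The statement about products follows because every nontrivial variety contains some $\mathbf A_p$. ∎

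## 4. Proof of Theorem B

We use a quotient of the square-free Magnus expansion from Milnor's work on link homotopy [Mi].

Call a monomial $X_{e_1}\cdots X_{e_j}$ a *forest monomial* if its edges are distinct and contain no undirected cycle. Loops and pairs of parallel edges count as cycles. The other monomials span an ideal of the free associative $\mathbb F_p$-algebra on the $X_e$. Let $\Lambda$ be the quotient. The forest monomials, including $1$, form a basis of $\Lambda$.

Put $\rho(e^{\pm1})=1\pm X_e$, and extend $\rho$ multiplicatively to arrows. For $x:u\to v$, let $\mu(x)$ be the subgraph spanned by $u$ and all edges appearing in monomials of $\rho(x)$ with nonzero coefficient.

**Proposition 4.1.** *The function $\mu$ is a support, equivariant under all automorphisms of the graph.*

*Proof.* Equivariance and the inclusions $\mu(x)\subseteq\langle x\rangle$ are clear. Every edge of $\mu(xy)$ lies in $\mu(x)$ or $\mu(y)$. Also, $\rho(x)-1$ is nilpotent, so $\rho(x)$ and $\rho(x^{-1})$ are polynomials in each other and involve the same edges. It remains to prove that $\mu(x)$ is connected and contains $v$.

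Let $C$ be the vertex set of the component of $u$ in $\mu(x)$. Call an edge of $\Gamma$ *inner*, *crossing* or *outer* according as both, exactly one, or neither of its ends lie in $C$. The element $\lambda=\rho(x)$ involves no crossing edge.

Let $\Lambda'$ be the free algebra on the non-crossing $X_e$ and a new letter $T$, modulo all monomials in which $T$ is repeated or the $X$-letters do not form a forest monomial. Put $t=1+T$. Define homomorphisms $\pi,\theta:\Lambda\to\Lambda'$ as follows.

| Edge $e$ | $\pi(X_e)$ | $\theta(X_e)$ |
|---|---|---|
| inner | $X_e$ | $X_e$ |
| outer | $X_e$ | $tX_et^{-1}=X_e+TX_e-X_eT$ |
| leaving $C$ | $T$ | $0$ |
| entering $C$ | $-T$ | $0$ |

Both kill every non-forest monomial, so they are well defined. For $\pi$, this uses the fact that a cycle containing a crossing edge contains at least two.

Put $t_w=1$ for $w\in C$ and $t_w=t$ otherwise. The table gives
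$$\pi\rho(e)=t_w^{-1}\,\theta\rho(e)\,t_{w'}$$
for every edge $e:w\to w'$. Since $\lambda$ involves no crossing edge, we may identify it with $\pi(\lambda)$. Multiplying along $x$ yields
$$\lambda=\theta(\lambda)\,t_v.\tag{4}$$

The left side does not involve $T$. The element $\theta(\lambda)$ has constant term $1$, and its coefficient at the monomial $T$ is zero. Comparing the coefficients of $T$ in (4) gives $t_v=1$. Thus $v\in C$ and $\lambda=\theta(\lambda)$.

Suppose a monomial $m_1X_fm_2$ has coefficient $\alpha\ne0$ in $\lambda$, where $f$ is its first outer edge. In $\theta(\lambda)$, the basis monomial $m_1TX_fm_2$ can arise only from $m_1X_fm_2$. It arises exactly once, because $m_1$ contains no outer edge. Its coefficient is therefore $\alpha$, contradicting $\lambda=\theta(\lambda)$.

So every edge of $\mu(x)$ is inner, and $\mu(x)$ is connected. ∎

*Proof of Theorem B.* Use this support on the Cayley graph of $G=M/\sigma$ with respect to a generating set $A$ of $M$. Let $J$ be the ideal of $\Lambda$ generated by the $X_e$. A forest has at most $n-1$ edges, so $J^n=0$. Hence $1+J$ is a nilpotent group of class at most $n-1$ and exponent dividing $p^k$.

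Put $L=\{w\in R:\rho(x_w)=1\}$. The group $G$ acts on $\Lambda$ by automorphisms, and
$$x_{fwf^{-1}}=x_f(\bar f x_w)x_f^{-1}\qquad(f\in F,\ w\in R).$$
So $L$ is normal in $F$. Proposition 2.1(1) gives a cover via $R/L$, which embeds in $1+J$. If $|A|=a$, the graph has $na$ edges, and
$$\dim J\le\sum_{j=1}^{n-1}(na)^j\le(na)^n.\qquad∎$$

## 5. Proofs of Theorems C and E

In this section and the next, $\mu$ is an arbitrary support on a loopless graph, so $\mu(e)=e$ for every edge. When specifying the direction of an edge, we replace it by its formal inverse if necessary. We put $[x,y]=xyx^{-1}y^{-1}$ and write $\gamma_k$ for the terms of the lower central series.

Since $y=x^{-1}(xyz)z^{-1}$, supports have the following persistence property.

> **(P)** An edge of $\mu(y)$ that lies in neither $\langle x\rangle$ nor $\langle z\rangle$ belongs to $\mu(xyz)$.

A *doubled path* of length $k$ consists of distinct vertices $v_0,\dots,v_k$ and two distinct edges $f_i,f_i':v_{i-1}\to v_i$ for each $i$.

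**Lemma 5.1.** *Let $z\in\Pi_w$ be non-null. Let $B$ be a doubled path of length $k\ge1$ that starts at $w$ and meets $\langle z\rangle$ only in $w$. Then some $\beta\in\gamma_k(\Pi_w)$ satisfies*
$$\langle\beta\rangle\subseteq B,\qquad f_1\in\mu(\beta z\beta^{-1}).$$
*In particular, $[\beta,z]$ is non-null.*

*Proof.* The last assertion follows from the others by (P). We use induction on $k$. The element $z'=f_1^{-1}zf_1$ is non-null by (P).

Suppose $k=1$. The only edge of $\langle z'\rangle$ at $v_1$ is $f_1$, so connectedness gives $f_1\in\mu(z')$. For $\beta=f_1'f_1^{-1}$ we have $\beta z\beta^{-1}=f_1'z'f_1'^{-1}$, and (P) applies.

Suppose $k>1$. Apply induction to $z'$ and the doubled path on $v_1,\dots,v_k$. We obtain $\delta\in\gamma_{k-1}(\Pi_{v_1})$, lying in that doubled path, with $f_2\in\mu(\delta z'\delta^{-1})$. Set
$$b=f_1\delta f_1^{-1},\qquad b'=f_1'\delta f_1'^{-1}.$$
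By (P), $f_2\in\mu(bzb^{-1})$. This support lies in $\langle z\rangle\cup(B-f_1')$, where $f_1$ separates $w$ from $f_2$. Hence it contains $f_1$.

Now put $\beta=b'^{-1}b$. The elements $b,b'$ of $\gamma_{k-1}(\Pi_w)$ are conjugate in $\Pi_w$, so $\beta\in\gamma_k(\Pi_w)$. Since $b'$ avoids $f_1$, (P) gives $f_1\in\mu(\beta z\beta^{-1})$. ∎

*Proof of Theorem C.* For three or more factors, use Theorem A. Otherwise write $\mathbf U=\mathbf N_c\mathbf N_d$, allowing $d=0$, and put $N=(c+1)(d+1)$. For every group $P$,
$$\mathbf U(P)=\gamma_{c+1}(\gamma_{d+1}(P))\subseteq\gamma_N(P).$$
Thus $\mathbf N_{N-1}\subseteq\mathbf U$, and Theorem B settles the case $|G|\le N$.

Suppose $|G|>N$ and take $A=G\setminus\{1\}$. Any two distinct vertices of the Cayley graph are joined by two edges. Let $\mu$ be any support on it, and fix a vertex $w$.

Two parallel edges $f,f'$ from $w$ give an element $f'f^{-1}$, which is non-null by (P). Apply Lemma 5.1 $d$ times with paths of length $1$, using a new vertex each time. This gives a non-null element of $\gamma_{d+1}(\Pi_w)$ on at most $d+2$ vertices.

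Next apply the lemma $c$ times with paths of length $d+1$, again on new vertices. This gives a non-null element of $\gamma_{c+1}(\gamma_{d+1}(\Pi_w))$. The construction needs $d+2+c(d+1)=N+1$ vertices, which are available. So there is no $\mathbf U$-support, and Proposition 2.1(2) completes the proof. ∎

*Proof of Theorem E.* By Proposition 2.1(2), the Cayley graph has an $\mathbf N_c$-support $\mu$. Put $a=|A|$. Order the vertices so that each, except the first vertex $o$, has an edge to an earlier one. Choose one such edge at each vertex other than $o$. These edges form a spanning tree; let $t_v$ be the tree path from $o$ to $v$.

Let $u_1,\dots,u_k$ be, in order, the vertices with at least two edges to earlier vertices. There are $an$ edges, and every degree is $2a$. Hence $an\le2ak+(n-1-k)$, and
$$k\ge\frac{(a-1)n+1}{2a-1}>\frac n3.$$

Choose non-tree edges $s_j:u_j\to w_j$ with $w_j$ earlier than $u_j$. Put
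$$y_j=t_{u_j}s_jt_{w_j}^{-1},\qquad z_1=y_1,\qquad z_j=[y_j,z_{j-1}].$$
The arrow $z_j$ uses no vertex later than $u_j$. We claim that $s_j\in\mu(z_j)$. For $j=1$ this follows from (P).

For $j>1$, consider $\xi=s_jt_{w_j}^{-1}z_{j-1}t_{w_j}s_j^{-1}$. By induction and (P), its support contains $s_{j-1}$. The only edge of $\langle\xi\rangle$ at $u_j$ is $s_j$, so connectedness gives $s_j\in\mu(\xi)$. Applying (P) to $z_j=t_{u_j}\xi t_{u_j}^{-1}z_{j-1}^{-1}$ proves the claim.

Thus $z_k\in\gamma_k(\Pi_o)$ is non-null, and $c\ge k$. ∎

## 6. Proof of Theorem D

Let $\mathbf V_j$ be the variety generated by all groups of order at most $j$. Choose $m$ with $\mathbf U\subseteq\mathbf V_m$. Take a finite group $G$ with $|G|\ge2m$, and let $A$ consist of $m+1$ copies of $G\setminus\{1\}$. Let $\mu$ be any support on the Cayley graph, and fix a vertex $w$.

By Proposition 2.1(2), the following claim shows that $M(G,A)$ has no cover via $\mathbf U$.

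**Claim.** *For $1\le j\le m$, there is a connected subgraph $Y$ with $2j$ vertices, including $w$, such that $\mathbf V_j(\pi_1(Y,w))$ contains a non-null element.*

For $j=1$, use two parallel edges at $w$. Now let $Y$ and a non-null $z\in\mathbf V_{j-1}(\pi_1(Y,w))$ be given. Form $Y'$ by adding new vertices $v,u$ and distinct edges
$$f,f':w\to v,\qquad s_0,\dots,s_j:v\to u.$$
Suppose, for a contradiction, that every element of $\mathbf V_j(\pi_1(Y',w))$ is null.

**Setup.** The function $\mu$ descends to the finite relatively free group
$$P=\pi_1(Y',w)/\mathbf V_j(\pi_1(Y',w)).$$
Let $\varphi:P\to Q_\varphi$ range over the quotient maps with $|Q_\varphi|\le j$. These maps separate the elements of $P$.

Let $P_Y,P_1,P_2$ be the images in $P$ of the fundamental groups of $Y$, $Y'-f'$ and $Y'-f$. Put $K=P_1\cap P_2$, so that $P_Y\le K$. The support of an element of $K$ avoids both $f$ and $f'$. By connectedness,
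$$\mu(x)\subseteq Y\qquad(x\in K).\tag{5}$$

If $\varphi(P_Y)=Q_\varphi\ne1$, let $S_\varphi$ be the intersection of all nontrivial normal subgroups of $Q_\varphi$. Otherwise put $S_\varphi=1$. Each $S_\varphi$ is trivial or minimal normal. Let
$$Z=\bigcap_\varphi\varphi^{-1}(S_\varphi).$$
Proper subgroups and proper quotients of $Q_\varphi$ lie in $\mathbf V_{j-1}$. Hence the image of $z$ is a non-null element of $K\cap Z$.

Fix indices $i\ne l$ and put
$$b_1=fs_is_l^{-1}f^{-1}\in P_1,\qquad b_2=f's_is_l^{-1}f'^{-1}\in P_2.$$
Call $\varphi$ *passive* if $\varphi(b_1)$ centralizes $S_\varphi$, and *active* otherwise. Since $b_1$ and $b_2$ are conjugate in $P$, using $b_2$ gives the same classification.

**Step 1.** *For each $x\in K\cap Z$, there is $x_0\in K\cap Z$ with $\varphi(x_0)=\varphi(x)$ for passive $\varphi$ and $\varphi(x_0)=1$ for active $\varphi$.*

For $h=1,2$, put $Z_h=Z\cap P_h$. Let $W_h$ be the normal closure of $b_h$ in $P_h$. Let $N_h$ be the intersection of $Z_h$ with the kernels of all active maps.

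Intersecting with these kernels one at a time gives a $P_h$-invariant series for $Z_h/N_h$. For active $\varphi$, we have $S_\varphi\ne1$ and hence $\varphi(P_h)=Q_\varphi$. So each nontrivial factor of the series is $P_h$-isomorphic to some active $S_\varphi$. It is therefore a chief factor of $P_h$ on which $W_h$ acts nontrivially.

On the other hand, $W_h$ acts trivially on $Z_h/([Z_h,W_h]N_h)$. The Jordan–Hölder theorem for groups with operators now gives
$$Z_h=[Z_h,W_h]N_h.$$
Passive maps kill $[Z_h,W_h]$, and active maps kill $N_h$. Factoring $x$ accordingly produces an element of $N_h\subseteq Z_h$ with the prescribed images. The maps $\varphi$ separate elements, so the elements obtained for $h=1$ and $h=2$ coincide. This common element lies in $K\cap Z$.

**Step 2.** *The element $x_0$ is null.*

Checking under each $\varphi$ shows that $x_0$ commutes with $b_1$. Suppose $x_0$ is non-null, and represent it by an arrow of $Y'$. By (P) and (5), the arrow
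$$\xi=s_l^{-1}f^{-1}x_0fs_l$$
is non-null, and its support lies in $Y\cup f\cup s_l$. Since $\xi$ is based at $u$, its support contains $s_l$. Applying (P) to $b_1x_0b_1^{-1}=fs_i\xi s_i^{-1}f^{-1}$ gives
$$s_l\in\mu(b_1x_0b_1^{-1})=\mu(x_0),$$
contrary to (5).

**Step 3.** If $x\in K\cap Z$ is non-null, then so is $xx_0^{-1}\in K\cap Z$. This new element is killed by every $\varphi$ that kills $x$, and also by every $\varphi$ that kills $b_1$. Starting from $z$, make this replacement successively for all pairs $i\ne l$.

For each $\varphi$, two of the $j+1$ elements $\varphi(fs_is_0^{-1}f^{-1})$ coincide. Thus $\varphi$ kills $b_1$ for some pair. The final element is therefore killed by every $\varphi$, so it is the identity of $P$. But it is non-null, a contradiction. This proves the Claim.

For the last assertion of Theorem D, we use the classical fact that $\mathbf A_p\mathbf A_q\mathbf A_r$ is just-non-Cross when $p,q,r$ are distinct primes. In particular, each of its proper subvarieties is generated by a finite group; see [KN, Ol]. ∎

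## References

- **[ABO]** K. Auinger, J. Bitterlich and M. Otto, *Finite approximation of free groups I: the F-inverse cover problem*, arXiv:2208.03273.
- **[AS]** K. Auinger and M. B. Szendrei, *On F-inverse covers of inverse monoids*, J. Pure Appl. Algebra 204 (2006), 493–506.
- **[Bi]** J. Bitterlich, *Finite F-inverse covers do exist*, arXiv:1808.05161.
- **[HR]** K. Henckell and J. Rhodes, *The theorem of Knast, the PG = BG and type II conjectures*, in Monoids and Semigroups with Applications, World Scientific, 1991, 453–463.
- **[KN]** L. G. Kovács and M. F. Newman, *On non-Cross varieties of groups*, J. Austral. Math. Soc. 12 (1971), 129–144.
- **[La]** M. V. Lawson, *Inverse Semigroups: The Theory of Partial Symmetries*, World Scientific, 1998.
- **[MM]** S. W. Margolis and J. C. Meakin, *E-unitary inverse monoids and the Cayley graph of a group presentation*, J. Pure Appl. Algebra 58 (1989), 45–76.
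- **[Mi]** J. Milnor, *Link groups*, Ann. of Math. 59 (1954), 177–195.
- **[Ol]** A. Yu. Ol'shanskii, *Solvable just-non-Cross varieties of groups*, Math. USSR-Sb. 14 (1971), 115–129.
- **[SS]** N. Szakács and M. B. Szendrei, *On F-inverse covers of finite-above inverse monoids*, arXiv:1511.09378.
- **[Sz]** N. Szakács, *On the graph condition regarding the F-inverse cover problem*, Semigroup Forum (2016); arXiv:1501.06466.
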